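\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\O}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}{\mathrm{Pf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\del}{\partial}
\newcommand{\tD}{\tilde D}
\newcommand{\llog}{\langle\log D\rangle}
\newcommand{\mlog}{\langle-\log D\rangle}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}
\title[Euler fields and Poisson deformations]{Euler fields and deformations of\\ weakly P-normal Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

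\begin{abstract}
We give a direct proof of Ran's theorem that a compact K\"ahler weakly P-normal
Poisson manifold has unobstructed deformations, along which its Pfaffian divisor
deforms locally trivially. The main point is that an Euler field normal to each
Pfaffian stratum is Hamiltonian.
\end{abstract}
\maketitle

Let $X$ be a compact complex manifold of dimension $2n$ satisfying the
$\del\bar\del$ lemma, and let $\Pi$ be a holomorphic Poisson structure which is
symplectic on a dense open set. Ran \cite{ran} calls such a pair
\emph{pseudo-symplectic}. Write $D=[\Pi^n]$ for the Pfaffian divisor,
$U=X-D$ for its complement, and $\pf^k$ for the set where $\Pi$ has corank at
least $2k$.

\begin{defn}[\cite{ran}]
The pair $(X,\Pi)$ is \emph{weakly P-normal} if the following hold for all $k\geq1$.\par
(a) The locus $\pf^k$ is of codimension $k$, or empty, and is smooth away from $\pf^{k+1}$.\par
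(b) At a general point of $\pf^k$, the germ of $\pf^{k-1}$ consists of $k$ smooth
branches, any two of them transverse.\par
(c) Blowing up $\pf^n,\dots,\pf^2$ in turn makes the reduced preimage of $D$ a
normal-crossing divisor.
\end{defn}

\begin{remarks*}
(i) As in the proof in \cite{ran}, smoothness for $k=1$ refers to the divisor $D$,
which is therefore reduced, and (a), (b) concern every component of $\pf^k$.
We shall not use (c).\par
(ii) The definition covers the \emph{P-normal} structures, for which $D$ has normal
crossings and is smooth off $\pf^2$. It also covers the Hilbert square of a surface
with a smooth anticanonical curve. Higher Hilbert schemes, though listed as
examples in \cite{ran}, do not satisfy it as stated: their local models include
$\mathfrak{aff}_2^*$ \cite[Thm.~1.2]{mps-hilb}, where $\pf^3$ is a line.
They are treated in \cite{incidence,mps-hilb}.
\end{remarks*}

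For $D=0$, unobstructedness goes back to Bogomolov. Ran's proof in general combines
a normal form for $\Pi$, the Jacobi complex of a logarithmic dgla, Deligne's
degeneration theorem, and a comparison with the deformations of the blowup in (c).
For normal-crossing $D$, Matviichuk, Pym and Schedler \cite{mps} later described the
deformation space by constructible sheaves and $L_\infty$ methods, and noted that
P-normality amounts to the vanishing of all biresidues. Our aim is to prove Ran's
theorem without this machinery.

\begin{thm}\label{main}
Let $(X,\Pi)$ be weakly P-normal.\par
(i) The Poisson deformation functor $\Def(X,\Pi)$ is smooth.\par
(ii) In every Poisson deformation, the pair $(X,D)$ deforms locally trivially.\par
(iii) Let $\Def(X,\Pi,D)$ be the functor of Poisson deformations together with a
locally trivial deformation of $D$ as their Pfaffian divisor. If $X$ is K\"ahler,
the forgetful morphisms from $\Def(X,\Pi,D)$ to $\Def(X,\Pi)$ and to
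$\Def_{\mathrm{loc.\,trivial}}(X,D)$ are smooth. The first is an isomorphism.
\end{thm}

\begin{cor}
For $X$ K\"ahler, $\Def(X,\Pi)\to\Def_{\mathrm{loc.\,trivial}}(X,D)$ is smooth, hence
surjective. So an infinitesimal deformation of $X$ carries an extension of $\Pi$
exactly when it carries a locally trivial extension of $D$.
\end{cor}

Ran assumes $X$ K\"ahler in his abstract and where he invokes Deligne's theorem,
but his opening definition asks only for the $\del\bar\del$ lemma. We obtain (i)
and (ii) in that wider setting. For (iii) we need the $\del\bar\del$ lemma also on the
normalization of $D$, which turns out to be smooth. This is automatic for $X$
K\"ahler. In general the lemma does not pass to divisors \cite{liu-rao}, and we do not
prove (iii) without it.

The strategy is as follows. Along each stratum of $D$ there is a Hamiltonian Euler
field. It acts on Poisson cohomology supported on the stratum both invertibly and
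by zero. So Poisson cohomology is the cohomology of $U$, and (i) follows by
$T^1$-lifting. The same field shows that $D$ is locally a resultant hypersurface.
Then (ii) is a residue calculation and (iii) is classical Hodge theory.
When $D$ has normal crossings, everything in \S2 is immediate except for one
Moser argument. The rest of \S2 is what we need for two points that \cite{ran} takes for
granted: normal crossings at general points of $\pf^k$, and local triviality
at the other points.

Several ideas are borrowed. Applying $T^1$-lifting to a topological description of
Poisson cohomology follows Namikawa \cite{namikawa}; see also \cite{gk}. The
comparison with $H^\bullet(U)$ is studied by $\mathcal D$-module methods in \cite{ps,mps,mps-hilb}.
Killing local cohomology by Euler fields, one stratum at a time, comes from the
logarithmic comparison theorem of \cite{cnm}. The last step of Proposition
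\ref{resultant} resembles Bielawski's recognition of transverse Hilbert schemes
\cite{bielawski}.

\section{Basics}
\subsection{Poisson complex}
See \cite{dz,gk,namikawa}. Let $T^\bullet=\bigwedge^\bullet T_X$, with $T^p$ in
degree $p\geq0$ and differential $[\Pi,\cdot\,]$. On $U$, the map $\Pi^\#$ identifies
the de Rham complex with $T^\bullet$. The Lie derivative along a Hamiltonian field
$H_h=\Pi^\#(dh)$ is null-homotopic on $T^\bullet$, by contraction with $dh$.
Hamiltonian fields preserve $\Pi$, hence every branch of $D$.

A Poisson deformation over a local Artin algebra $A$ has a relative complex
$T^\bullet_A$, and its extensions to $A[\epsilon]/(\epsilon^2)$ are classified by
$\HH^2(T_A^{\geq1})$. The functor $\Def(X,\Pi)$ has a hull, and its obstructions lie
in $\HH^3(T^{\geq1})$.

\subsection{Quoted results}\label{quoted}
Apart from textbook facts we use the following.\par
(W) Weinstein's splitting theorem \cite[Thm.~1.4.5]{dz}. Near a point of corank
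$2k$, $X$ is the product of a symplectic germ and a Poisson germ of dimension $2k$.
Conditions (a), (b) pass to the latter, so in local questions we may assume $n=k$.\par
(T) The $T^1$-lifting theorem of Ran and Kawamata, in the form of \cite{fm}.
Put $A_m=\C[t]/(t^{m+1})$. In our setting it says that $\Def(X,\Pi)$ is smooth if
$\HH^2(T^{\geq1}_{A_m})\to\HH^2(T^{\geq1}_{A_{m-1}})$ is onto for all $m\geq1$ and all
deformations over $A_m$.\par
(J) Two facts about an arbitrary normal complex space $Y$
\cite[Prop.~1.2, Thm.~1.1]{joerder}, building on \cite{svs}. A closed holomorphic
1-form on $Y_\reg$ extends holomorphically to any resolution. If $T_Y$ has a basis
of commuting vector fields, then $Y$ is smooth.

\subsection{Residues}
From now on $(X,\Pi)$ is weakly P-normal. Let $\nu:\tD\to D$ be the normalization.
Let $\omega$ be the closed meromorphic 2-form inverse to $\Pi$, so that
$\iota_{\Pi^\#\eta}\omega=\eta$. Its residue on a smooth branch $x=0$ is the
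restriction of $\iota_{x\del_x}\omega$. The points where $D$ fails to have normal
crossings form an analytic set, of codimension at least 3 in $X$ by (a) and (b).

\begin{lem}\label{nc}
Suppose $D=\{x_1\cdots x_k=0\}$ in local coordinates, and let
$B=\{x_1=\dots=x_k=0\}$. Then $\Pi$ is a nondegenerate section of
$\bigwedge^2T\mlog$, of corank $2k$ on $B$ as an ordinary bivector. The residues of
$\omega$ on the $k$ branches are holomorphic, and their pullbacks
$\alpha_1,\dots,\alpha_k$ to $B$ are pointwise independent. If
$d(h|_B)=\sum c_i\alpha_i$, then
\[H_h\equiv\sum c_i\,x_i\del_{x_i}\pmod{I_B\,T\mlog}.\]
\end{lem}
\begin{proof}
Since $\{x_i,\O\}\subset(x_i)$, the bivector $\Pi$ is logarithmic. It is nondegenerate
as such because $\Pi^n$ generates $\det T\mlog$. At $p\in B$, the kernel $K$ of
$T\mlog_p\to T_p$ is spanned by the $x_i\del_{x_i}$. By linear algebra, the image of
$\Pi$ in $\bigwedge^2T_p$ has corank $k+\dim(K\cap K^\perp)$.

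Where exactly two branches meet, the corank exceeds 2 by (a), so $K$ is isotropic.
Hence $\omega(x_i\del_{x_i},x_j\del_{x_j})$ vanishes on $x_i=x_j=0$. This shows that
the residues have no poles and that $K$ is isotropic for every $k$. It also shows that
$\iota_{x_i\del_{x_i}}\omega$ restricts to $\alpha_i\in\Omega^1_B\subset\Omega^1\llog|_B$.
As $dh$ restricts to $d(h|_B)$, the remaining claims follow on applying the
isomorphism $\Pi^\#$.
\end{proof}

By Hartogs' theorem, the residue of $\omega$ is thus a closed holomorphic 1-form
$\alpha$ on $\tD_\reg$. We write $f$ for the coefficient of $\Pi^n$ in whatever
coordinates are in use.

\section{The Pfaffian strata}
\subsection{Euler fields}
\begin{lem}\label{euler}
Let $B$ be a smooth branch of $\pf^k$ at a point $p$, and suppose $D$ has normal
crossings at a general point of $B$. Then there are coordinates
$(x_1,\dots,x_k,s)$ at $p$ with $B=\{x=0\}$ in which
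$E=\sum x_i\del_{x_i}$ is Hamiltonian. In particular, $f$ is a homogeneous polynomial
of degree $k$ in $x$.
\end{lem}
\begin{proof}
By Lemma \ref{nc}, a general point $b\in B$ lies on exactly $k$ branches of $D$.
Take the closure in $\tD^k$ of the set of orderings of the fibres $\nu^{-1}(b)$, and let
$W$ be its normalization. Then $W\to B$ is finite, and $B$ is the quotient of $W$ by
the symmetric group $\mathfrak S_k$. Let $\alpha_i$ be the pullback of $\alpha$ by the
$i$th projection $W\to\tD$. Off a set of codimension 2 in $W$, this projection lifts
to a resolution of $\tD$. So $\alpha_i$ is holomorphic on $W_\reg$, by (J) and Hartogs.

The invariant form $\sum\alpha_i$ descends to a closed holomorphic form on $B$.
Write it as $d(h|_B)$ with $h$ a function on $X$. By Lemma \ref{nc}, the field $v=H_h$
vanishes on $B$ and acts as the identity on $I_B/I_B^2$. This holds at general
points of $B$, hence at all of them.

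We linearize $v$ by the Moser argument of \cite{blm}. Start from any coordinates with
$B=\{x=0\}$, and let $v_u$ be the pullback of $v$ under $(x,s)\mapsto(ux,s)$. It is
holomorphic in $u$, with $v_0=E$ and $v_1=v$. Moreover
$u\,\del_uv_u=[E,v_u]=[E-v_u,v_u]$. So the time-one flow of $(v_u-E)/u$, a holomorphic
field vanishing on $B$, carries $E$ to $v$. Finally, $L_E\Pi^n=0$ says that $Ef=kf$.
\end{proof}

\subsection{Weak P-normality}
\begin{lem}\label{generic}
The divisor $D$ has normal crossings at a general point of $\pf^k$. Hence Lemma
\ref{euler} applies to $B=\pf^k$ at every point of $\pf^k-\pf^{k+1}$.
\end{lem}
\begin{proof}
For $k\leq2$ this is the hypothesis. Let $k\geq3$, let $p$ be a general point of a
component $S$ of $\pf^k$, and assume $n=k$ by (W). It is enough to find one
normal-crossing point on $S$. By (b), $S$ is a hypersurface in a smooth branch $B$ of
$\pf^{k-1}$ at $p$. By induction Lemma \ref{euler} applies to $B$, giving
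coordinates $(x_1,\dots,x_{k-1},z,s)$ with $S=\{x=z=0\}$.

Now $f$ is homogeneous of degree $k-1$ in $x$, and lies in $I_S^k$ because $\Pi$ vanishes
on $S$. So $f=zg$. As a polynomial in $x$, $g$ is a product of linear forms for general
$(z,s)$, hence for all $(z,s)$. The function $g|_{z=0}$ is nonzero and reduced,
since $D$ is reduced and has normal crossings in codimension 2. After moving $p$ along
$S$, the linear factors of $g$ are therefore pairwise non-proportional at $p$, and
vary holomorphically nearby. Thus $f=\ell_1\cdots\ell_k$, where the differentials
$\lambda_i=d\ell_i(p)$ are nonzero and pairwise non-proportional.

The $\lambda_i$ are common eigenvectors for the adjoint action of the Lie algebra
$T^*_p$, since $\{\O,\ell_i\}\subset(\ell_i)$. The linear part of $\Pi$ has Pfaffian
$\lambda_1\cdots\lambda_k\neq0$, so no ratio $\lambda_i/\lambda_j$ with $i\neq j$ is a Casimir for it.
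The $\lambda_i$ therefore have distinct characters, and so are linearly independent.
\end{proof}

\subsection{Normal form for the divisor}
This is needed only for (ii) and (iii).

\begin{prop}\label{resultant}
Near a point $p$ of corank $2k>0$ there are polynomials $P(t)$, monic of degree $k$,
and $Q(t)$, of degree $<k$ and zero at $p$, whose $2k$ coefficients are part of a
coordinate system, such that $D=\{\Res(P,Q)=0\}$.
\end{prop}
\begin{proof}
Assume $n=k$, and take $(x,s)$, $W$ and $\alpha_i$ from Lemma \ref{euler} for
$B=S:=\pf^k$. View $x$ as the fibre coordinate of a vector bundle $N$ over $S$.
The field $H_{s_a}$ commutes with $E$ and vanishes on $S$. So it is vertical and
linear, say $x\mapsto M(ds_a)x$, where $M:\Omega^1_S\to\mathcal End(N)$ is $\O_S$-linear.
In particular $\{s_a,s_b\}=0$, and up to a constant
\begin{equation}\label{det}
f=\det\bigl(M(ds_1)x,\dots,M(ds_k)x\bigr).
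\end{equation}
By Lemma \ref{nc}, at a general point of $S$ the $\alpha_i$ form a coframe, and the
$M(\alpha_i)$ are the projections for a splitting of $N$ into $k$ lines.

\emph{We claim that $W$ is smooth, with coframe $\alpha_1,\dots,\alpha_k$.}
Write $ds_a=\sum c_{ai}\alpha_i$. The $c_{ai}$ are the eigenvalues of $M(ds_a)$, so they are
bounded, hence holomorphic on $W$. We have
\[ds_1\wedge\dots\wedge ds_k=\det(c_{ai})\,\alpha_1\wedge\dots\wedge\alpha_k.\]
At a general point of a prime divisor $z=0$ of $W$, let $W\to S$ have ramification
index $e$. Then the left side vanishes to order $e-1$. The stabilizer of the point is
generated by a permutation $\tau$ of order $e$, which permutes the columns of $(c_{ai})$.
Choose $z$ with $\tau^*z=\zeta z$, where $\zeta$ is a primitive $e$th root of 1, and diagonalize $\tau$
by constant column operations. A column with eigenvalue $\zeta^m$, $0\leq m<e$, is
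divisible by $z^m$. If $e=2$, the value $m=1$ occurs. If $e>2$, a pair of conjugate
non-real eigenvalues occurs, with $m+m'=e$. In every case $z^{e-1}$ divides
$\det(c_{ai})$. So the holomorphic form $\alpha_1\wedge\dots\wedge\alpha_k$ has no zeros on
$W_\reg$. The dual vector fields commute, and they extend by normality to a basis of
$T_W$. The claim follows from (J).

Choose $w\in W$ over $p$, with stabilizer $G\subset\mathfrak S_k$. Take coordinates $y_i$
at $w$ with $dy_i=\alpha_i$, such that $y_i(w)=y_j(w)$ exactly when $i,j$ lie in one
$G$-orbit. Then $G$ permutes the $y_i$, with smooth quotient $(S,p)$. By the
Chevalley--Shephard--Todd theorem $G$ is generated by reflections, which here are
transpositions. So $G$ is the product of the symmetric groups of its orbits. Hence the
coefficients of $P(t)=\prod(t-y_i)$ are coordinates on $S$, and so are the power sums.
We may thus take $s_a=\frac1a\sum y_i^a$ in \eqref{det}.

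Put $L=M(\sum y_i\,dy_i)$. Generically, and hence everywhere, $P(L)=0$ and
$M(ds_a)=L^{a-1}$. So the germs of sections of $N$ form a module over
$R=\O_{S,p}[t]/(P)$. This ring is semilocal and regular, since the hypersurface $P(t)=0$ is
smooth. The module is free over $\O_{S,p}$, hence projective over $R$ by the
Auslander--Buchsbaum formula. It has rank one, because the $y_i$ are generically simple
eigenvalues of $L$. It is therefore isomorphic to $R$. A point $x$ of $N$ is now a
polynomial $Q$ modulo $P$, and \eqref{det} becomes, up to a unit,
$\det(Q,tQ,\dots,t^{k-1}Q)=\Res(P,Q)$.
\end{proof}

\begin{cor}\label{double}
The normalization $\tD$ is smooth, given locally by
$\{(y,P,Q):P(y)=Q(y)=0\}$. For any two branches $D_a,D_b$ at $p$, possibly equal,
consider the nearby normal-crossing double points with an ordering of their two sheets,
the first in $D_a$ and the second in $D_b$. In suitable arbitrarily small
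neighbourhoods of $p$ they form a connected or empty set.
\end{cor}
\begin{proof}
The space of triples is finite and bimeromorphic over $D$. It is smooth, being
parametrized by $P=(t-y)P'$, $Q=(t-y)Q'$. So the branches $D_a$ correspond to the
distinct roots $r_a$ of $P$ at $p$. Likewise, the quadruples $(y,y',P,Q)$ such that
$(t-y)(t-y')$ divides $P$ and $Q$ form a manifold. It has at most one point over $p$
with $(y,y')=(r_a,r_b)$. The set in question is the complement of an analytic
subset in a connected neighbourhood of that point.
\end{proof}

\section{Proof of Theorem}
\subsection{Step 1: from Poisson cohomology to the open leaf}
\begin{prop}\label{compare}
For every Poisson deformation over $A$ and every open $V\subset X$, restriction gives an
isomorphism $\HH^i(V,T^\bullet_A)\simeq H^i(V-D,A)$.
\end{prop}
\begin{proof}
On $U$, the complex $T^\bullet_A$ is the relative de Rham complex, which resolves $A$. So
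we must show that $T_A^\bullet$ has no local cohomology along $D$. Filtering $A$ by
ideals, we may take $A=\C$. Filtering $D$ by the $\pf^k$, we may replace $D$ by
$S=\pf^k-\pf^{k+1}$ and $X$ by $X-\pf^{k+1}$. As $S$ is smooth of codimension $k$, it
then suffices to show that the complex $\mathcal H^k_S(T^\bullet)$ is exact.

Use the coordinates given by Lemmas \ref{euler} and \ref{generic}. Germs of this complex
are convergent Laurent series with terms $c(s)\,x^m\,\del_{x_I}\wedge\del_{s_J}$, where
all $m_i<0$. The operator $L_E$ multiplies such a term by the negative integer
$\sum m_i-|I|$, so it is bijective. It is also null-homotopic, because $E$ is
Hamiltonian. Hence the complex is exact.
\end{proof}

The map $H^2(X,\C)\to H^2(\O_X)$ is onto by the $\del\bar\del$ lemma, and it factors through
$\HH^2(T^\bullet)$. Therefore $\HH^3(T^{\geq1})\to\HH^3(T^\bullet)$ is injective. Given a
deformation over $A_m$, consider
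\[0\to T^\bullet\to T^\bullet_{A_m}\to T^\bullet_{A_{m-1}}\to0.\]
Its connecting map $\HH^2(T^\bullet_{A_{m-1}})\to\HH^3(T^\bullet)$ vanishes by Proposition
\ref{compare}, since $H^2(U,A_m)\to H^2(U,A_{m-1})$ is onto. By the injectivity just
noted, so does the connecting map $\HH^2(T^{\geq1}_{A_{m-1}})\to\HH^3(T^{\geq1})$.
Now (T) gives (i).

\subsection{Step 2: local triviality}
Let $f_a$ be equations for the branches $D_a$ at $p\in D$, and put
$\beta_{ab}=\dlog f_a\wedge\dlog f_b$ for $a<b$. The next lemma can also be deduced from
the known topology of spaces of rational maps \cite{ccmm}.

\begin{lem}\label{htwo}
The $\beta_{ab}$ span $\varinjlim_{V\ni p}H^2(V-D,\C)$.
\end{lem}
\begin{proof}
For a ball $V$ we have $H^2(V-D_\sing)=0$, as $D_\sing$ has codimension at least 2.
So the residue map embeds $H^2(V-D)$ in $H^1(V\cap D_\reg)$. Now $D_\reg$ is the
complement of $\nu^{-1}(D_\sing)$ in the manifold $\tD$, whose $H^1$ vanishes in the
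limit. A class is therefore determined by its second residues along
$\nu^{-1}(D_\sing)$. These are its periods on the small tori around double points,
oriented by an ordering of the two sheets. By Corollary \ref{double} the period
depends only on the ordered pair $(a,b)$, and it changes sign when the sheets are
exchanged. So the periods agree with those of a combination of the $\beta_{ab}$.
\end{proof}

For $c_{ab}\in\mathfrak m_A$, let $\Pi_c$ be the inverse of the closed form
$\omega+\sum c_{ab}\beta_{ab}$. At normal-crossing points this form is logarithmic and
nondegenerate. So there, and everywhere by Hartogs, $\Pi_c$ is a holomorphic Poisson
structure with Pfaffian divisor $D\times\operatorname{Spec}A$.

To prove (ii), we show by induction on the length of $A$ that every deformation $\Pi_A$
of the germ at $p$ is isomorphic to some $\Pi_c$. Take $0\neq\epsilon\in\mathfrak m_A$ with
$\epsilon\mathfrak m_A=0$. By induction, we can trivialize the underlying smooth germ so that
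$\Pi_A=\Pi_c+\epsilon\mu$. The Jacobi identity gives $[\Pi,\mu]=0$. By Proposition
\ref{compare} and Lemma \ref{htwo},
\[\mu=\sum c'_{ab}\,\Pi^\#\beta_{ab}+[\Pi,v]\]
for some constants $c'_{ab}$ and some holomorphic vector field $v$. The first term is
absorbed by changing $c$ to $c\pm\epsilon c'$, and the second by the automorphism
$1\pm\epsilon v$. This proves (ii), and shows that $\Def(X,\Pi,D)=\Def(X,\Pi)$.

\subsection{Step 3: from pairs to Poisson structures}
The functor $\Def(X,\Pi)$ is smooth. By the standard smoothness criterion, (iii) follows
once its tangent space maps onto $H^1(T\mlog)$, the tangent space of
$\Def_{\mathrm{loc.\,trivial}}(X,D)$.

Let $\Omega^1\llog$ be the sheaf of meromorphic 1-forms $\eta$ with $f\eta$ and
$df\wedge\eta$ holomorphic. Let $\cZ\subset\Omega^1$ and $\cZ\llog\subset\Omega^1\llog$ be
the subsheaves of closed forms. By Lemma \ref{nc} and Hartogs,
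$\Pi^\#:\Omega^1\llog\to T\mlog$ is an isomorphism. It takes closed forms to Poisson vector
fields, and a \v Cech cocycle of such fields defines a first-order Poisson deformation.
So it suffices to prove that $H^1(\cZ\llog)\to H^1(\Omega^1\llog)$ is onto.

Residues give exact sequences, the first contained in the second:
\[\begin{matrix}
0&\to&\cZ&\to&\cZ\llog&\to&\nu_*\C_{\tD}&\to&0,\\[2pt]
0&\to&\Omega^1&\to&\Omega^1\llog&\to&\nu_*\O_{\tD}&\to&0.
\end{matrix}\]
By Hartogs, only surjectivity on the right needs checking. In the first row use the
forms $\dlog f_a$. In the second, the powers $y^m$ generate $\nu_*\O_{\tD}$, and $y^m$ is
the residue of the trace form $\sum_{P(r)=0}r^m\dlog Q(r)$.

By the $\del\bar\del$ lemma, $H^i(\cZ)=F^1H^{i+1}(X,\C)$, and $H^i(\cZ)\to H^i(\Omega^1)$ is
the projection onto $H^{1,i}$. The connecting map
$H^1(\tD,\C)\to H^2(\cZ)\subset H^3(X,\C)$ is a nonzero multiple of the Gysin map $\nu_*$.
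Indeed, this is classical for a smooth divisor, and $H^3(X)$ injects into $H^3(X-D_\sing)$.

Let $\xi\in H^1(\Omega^1\llog)$. The manifold $\tD$ is finite over the K\"ahler manifold $X$,
hence K\"ahler. So the residue of $\xi$ in $H^1(\O_{\tD})$ is represented by a $d$-closed
$(0,1)$-form $\rho$. This is the only use of the K\"ahler hypothesis. The closed current
$\nu_*\rho$ has type $(1,2)$, so its class lies in $H^{1,2}(X)$. Its image in
$H^2(\Omega^1)$ vanishes, by exactness for the second row. Hence the class itself vanishes,
and $[\rho]$ lifts to $H^1(\cZ\llog)$. Subtracting this lift from $\xi$ leaves a class that
comes from $H^1(\Omega^1)$, and therefore from $H^1(\cZ)$. This proves (iii). \qed

\end{document}
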